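# Two Gaussian references: a short proof of the large deviation principle for neural networks with correlated weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Faugeras and MacLaurin proved a process-level large deviation principle (LDP) for discrete-time networks of rate neurons with correlated Gaussian weights. We deduce it directly from the LDP for i.i.d. sequences, by comparing the network with two product measures instead of one. Against a Gaussian reference of small variance the limiting log-density is lower semicontinuous, which gives the lower bound. Against one of large variance it is upper semicontinuous and bounded above, which gives the upper bound for all closed sets and the compactness of level sets. The two rate functions coincide. We also prove that the minimiser is unique, and we remove some of the original hypotheses.

## 1. The theorem

### The model

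Fix $T\ge1$ and let $N=2n+1$. Neurons are indexed by $\{-n,\dots,n\}$, with addition modulo $N$. Their potentials satisfy

$$U^j_t=\gamma U^j_{t-1}+\sum_{j'}J_{jj'}f(U^{j'}_{t-1})+\theta_j+\sigma Z^j_t,\qquad 1\le t\le T .$$

Here $f:\mathbb R\to\mathbb R$ is bounded and continuous, $\gamma\in\mathbb R$ and $\sigma>0$. The following four families are independent:

- the $U_0^j$, i.i.d. with an arbitrary law $\mu_I$;
- the $Z^j_t$, i.i.d. $\mathcal N(0,1)$;
- the $\theta_j$, i.i.d. $\mathcal N(\bar\theta,\theta^2)$;
- the weights $J_{jj'}$, jointly Gaussian with

$$\mathbb E J_{jj'}=\bar J/N,\qquad \operatorname{Cov}(J_{jj'},J_{j+k,j'+l})=\Lambda(k,l)/N\quad(|k|,|l|\le n).$$

We assume $\sum_{k,l\in\mathbb Z}|\Lambda(k,l)|<\infty$. As in [1], $\Lambda$ is such that this formula defines a covariance for each $N$. In particular $\Lambda(-k,-l)=\Lambda(k,l)$.

Let $\mathcal T=\mathbb R^{T+1}$, and let $Q^N$ be the law of $U$ on $\mathcal T^N$, averaged over all the randomness. Let $\mathcal M$ be the space of probability measures on $\mathcal T^{\mathbb Z}$ invariant under the shift $\tau$, with the (metrisable) weak topology. Extend $u\in\mathcal T^N$ periodically and set

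$$L_N(u)=\frac1N\sum_{|j|\le n}\delta_{\tau^ju}\in\mathcal M,\qquad \Pi^N=Q^N\circ L_N^{-1}.$$

### The rate function

Define $v^j,y^j\in\mathbb R^T$ by

$$v^j_t=u^j_t-\gamma u^j_{t-1}-\bar\theta,\qquad y^j_t=f(u^j_{t-1}).$$

The map $u^j\mapsto(u^j_0,v^j)$ is an affine bijection, and we use it as a coordinate system on $\mathcal T$. In these coordinates put

$$\lambda=\mu_I\otimes\mathrm{Leb}_{\mathbb R^T},\qquad P_s=\mu_I\otimes\mathcal N(0,s\,\mathrm{Id})\quad(s>0).$$

Thus $P_{\sigma^2}$ is the law of an uncoupled neuron. Write $D$ for relative entropy and $\mu^N$ for the marginal of $\mu\in\mathcal M$ on the sites $-n,\dots,n$. Set

$$I_s(\mu)=\lim_N \tfrac1N D(\mu^N\,|\,P_s^{\otimes N}).$$

Let $m(\mu)=\mathbb E_\mu|v^0|^2$ and $\mathcal M_2=\{m<\infty\}$. Every $L_N(u)$ lies in $\mathcal M_2$. For $\mu\in\mathcal M_2$, let $\bar v_\mu=\mathbb E_\mu v^0$. Let $S_\mu$ be the spectral measure of $(v^j)$, that is, the positive semidefinite matrix measure on the circle with

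$$\mathbb E_\mu[v^0(v^k)^\top]=\int e^{ik\omega}S_\mu(d\omega).$$

A *symbol* is a continuous function $B$ from the circle to the Hermitian $T\times T$ matrices. We write $\|B\|$ for the supremum of its operator norm. Put

$$q(\mu,B)=\int\operatorname{tr}\big(B(\omega)S_\mu(d\omega)\big).$$

This is linear in $B$, nonnegative for $B\ge0$, and equal to $m(\mu)$ for $B=\mathrm{Id}$. Hence

$$|q(\mu,B)|\le\|B\|\,m(\mu).\tag{1}$$

For $\nu\in\mathcal M$ define $c_\nu=\bar J\,\mathbb E_\nu y^0$, $M^l_\nu=\mathbb E_\nu[y^0(y^l)^\top]$ and

$$C_\nu(\omega)=\sigma^2\mathrm{Id}+\theta^2\mathbf 1\mathbf 1^\top+\sum_{k,l\in\mathbb Z}\Lambda(k,l)M^l_\nu e^{-ik\omega},\tag{2}$$

where $\mathbf 1=(1,\dots,1)^\top$. Lemma 1 shows that $C_\nu\ge\sigma^2\mathrm{Id}$. For $\mu\in\mathcal M_2$ set

$$W(\nu,\mu)=\tfrac12q(\mu,C_\nu^{-1})-\big\langle\bar v_\mu-\tfrac12c_\nu,\;C_\nu(0)^{-1}c_\nu\big\rangle+\frac1{4\pi}\int_{-\pi}^{\pi}\log\det\big(2\pi C_\nu(\omega)\big)\,d\omega,\tag{3}$$

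$$W_s(\mu)=\frac{m(\mu)}{2s}+\frac T2\log(2\pi s),\qquad \Gamma_s(\mu)=W_s(\mu)-W(\mu,\mu).$$

Finally, define

$$H=I_{\sigma^2}-\Gamma_{\sigma^2}\ \text{ on }\mathcal M_2,\qquad H=+\infty\ \text{ elsewhere}.$$

This is the rate function of [1]. Indeed, $I_{\sigma^2}=\infty$ off $\mathcal M_2$ by Lemma 3. On $\mathcal M_2$, putting $A_\mu=\mathrm{Id}-\sigma^2C_\mu^{-1}$ gives

$$\Gamma_{\sigma^2}(\mu)=-\frac1{4\pi}\int_{-\pi}^{\pi}\log\det\frac{C_\mu(\omega)}{\sigma^2}\,d\omega+\frac{q(\mu,A_\mu)+\langle2\bar v_\mu-c_\mu,(\mathrm{Id}-A_\mu(0))c_\mu\rangle}{2\sigma^2},$$

which is the spectral formula for $\Gamma_1+\Gamma_2$ in [1, §3.2]. The finite-volume definition given there is recovered in (10) below.

Let $G^\nu\in\mathcal M$ be the law under which the $u^j_0$ are i.i.d. with law $\mu_I$ and $(v^j)$ is an independent stationary Gaussian sequence with

$$\mathbb E v^j=c_\nu,\qquad \operatorname{Cov}(v^j,v^{j+k})=\frac1{2\pi}\int_{-\pi}^\pi e^{ik\omega}C_\nu(\omega)\,d\omega .$$

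**Theorem.**

**(i)** *The function $H$ is nonnegative and has compact level sets. For every open $O\subset\mathcal M$ and every closed $F\subset\mathcal M$,*

$$\liminf_N\tfrac1N\log\Pi^N(O)\ge-\inf_OH,\qquad\limsup_N\tfrac1N\log\Pi^N(F)\le-\inf_FH .$$

**(ii)** *$H$ has exactly one zero $\mu_e$. It is the unique fixed point of $\nu\mapsto G^\nu$, and it is reached from any $\nu$ in $T+1$ iterations.*

### Previous proofs

The theorem is due to Faugeras and MacLaurin [1, Theorem 4 and §5]; see also their later version [2] and the notes [3]. They assume in addition that $f$ is a Lipschitz monotone bijection onto $(0,1)$, that $\gamma$ lies between $0$ and $1$, and that $\sum\Lambda(k,l)>0$.

The proofs in [1, 2] are the only complete ones I know. They follow the scheme developed for independent weights by Ben Arous and Guionnet [5] and Moynot and Samuelides [6], and also used by Cabana and Touboul [7]. The obstacle is that $\Gamma_{\sigma^2}$ contains a quadratic term, so in general it is neither bounded above nor upper semicontinuous. To get the upper bound, [1] uses:

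1. an exponential moment estimate, which yields exponential tightness;
2. an LDP for stationary Gaussian processes with frozen coefficients, building on [9];
3. a formula for the change of specific entropy under linear filters, to identify the rate of that LDP;
4. a covering argument with Hölder's inequality, to unfreeze the coefficients;
5. a separate proof that $H$ is lower semicontinuous.

Faugeras, MacLaurin and Tanré [4] treat a continuous-time analogue by a different method, based on exponential tightness and exponentially good approximations. They make stronger assumptions on $\Lambda$ and obtain the rate function in variational form.

### What is new

The proof below needs none of steps 1–5 and no exponential approximation. It rests on two observations:

- $H=I_s-\Gamma_s$ for **every** $s>0$ (Lemma 3).
- The quadratic part of $\Gamma_s$ is positive for small $s$ and negative for large $s$. So $s$ can be chosen separately for each bound, to give the semicontinuity that bound needs (Lemma 4).

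The three additional hypotheses above are not used.

The Gaussian computation in §2 is essentially that of [1], and is reproved here. Lower semicontinuity is also the idea behind the lower bound in [1]. The arguments in §4 are the two one-sided halves of Varadhan's lemma [10, §4.3], written out. For (ii) we combine the entropy inequality with concentration, in the manner of Bobkov and Götze [13]. The method is specific to discrete time, since Wiener measures with different variances are mutually singular.

### Standard results used

**(A) The process-level LDP for i.i.d. sequences** ([8]; see [10, §6.5] and [11, Ch. 6]). Let $P$ be a probability measure on a Polish space $E$. For stationary $\mu$ on $E^{\mathbb Z}$, the limit of $N^{-1}D(\mu^N|P^{\otimes N})$ exists and equals the supremum over $N$. This limit has compact level sets, and it is the rate function of an LDP for $L_N$ under $P^{\otimes N}$.

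**(B) Two elementary properties of entropy.** For bounded measurable $X$,

$$\mathbb E_\mu X\le D(\mu|P)+\log\mathbb E_Pe^X .$$

If $P$ and $P'$ are equivalent and $\log(dP'/dP)\in L^1(\mu)$, then

$$D(\mu|P)=D(\mu|P')+\mathbb E_\mu\log(dP'/dP).$$

**(C) Gaussian concentration** [12, Theorem 5.5], used only for (ii). If $Z$ is a standard Gaussian vector and $X$ is $\ell$-Lipschitz, then $\mathbb Ee^{t(X(Z)-\mathbb EX(Z))}\le e^{t^2\ell^2/2}$ for all $t\in\mathbb R$.

## 2. The density of $Q^N$

Let $C_{\nu,N}$ be given by (2) with the sum restricted to $|k|,|l|\le n$. Put

$$\Omega_N=\{2\pi p/N:|p|\le n\},\qquad \beta=\sigma^2+T\theta^2+T\|f\|_\infty^2\sum_{k,l}|\Lambda(k,l)| .$$

**Lemma 1.** *The maps $\nu\mapsto c_\nu$ and $\nu\mapsto C_\nu$ are bounded and continuous, the latter in the norm $\|\cdot\|$. The symbols $C_\nu$ are equicontinuous in $\omega$, and $\sup_\nu\|C_{\nu,N}-C_\nu\|\to0$. Moreover $\|C_{\nu,N}\|\le\beta$ and*

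$$\sigma^2\mathrm{Id}\le C_\nu\le\beta\,\mathrm{Id}.$$

*Proof.* The quantities $c_\nu$ and $M^l_\nu$ are integrals of bounded continuous functions, and $\|M^l_\nu\|\le T\|f\|_\infty^2$. Since $(M_\nu^l)^\top=M_\nu^{-l}$ and $\Lambda$ is even, $C_\nu$ and $C_{\nu,N}$ are Hermitian. Everything except the lower bound now follows from the summability of $\Lambda$.

The covariance matrix of $\sqrt N J$ is circulant in both indices. Its eigenvalues are the numbers $\sum_{|k|,|l|\le n}\Lambda(k,l)e^{-i(k\omega+l\omega')}$ with $\omega,\omega'\in\Omega_N$, so these are nonnegative. Letting $N\to\infty$, the full sum $\tilde\Lambda(\omega,\omega')$ is nonnegative everywhere. If $\Sigma_\nu$ is the spectral measure of $(y^j)$ under $\nu$, the last term of (2) equals $\int\tilde\Lambda(\omega,-\omega')\,\Sigma_\nu(d\omega')\ge0$. ∎

From now on $N$ is large enough that $C_{\nu,N}\ge\frac12\sigma^2\mathrm{Id}$ for all $\nu$. Let $\mathbf C_{\nu,N}$ be the real symmetric block-circulant matrix whose $(j,j+k)$ block is the coefficient of $e^{-ik\omega}$ in $C_{\nu,N}$. For $\omega\in\Omega_N$ and $z\in\mathbb C^T$,

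$$\mathbf C_{\nu,N}\,(e^{-ij\omega}z)_j=(e^{-ij\omega}C_{\nu,N}(\omega)z)_j .\tag{4}$$

Its spectrum therefore lies in $[\sigma^2/2,\beta]$.

Let $G^\nu_N$ be the law on $\mathcal T^N$ under which $u_0\sim\mu_I^{\otimes N}$ and, independently, $v\sim\mathcal N((c_\nu,\dots,c_\nu),\mathbf C_{\nu,N})$. Let $g^\nu_N$ be its Gaussian density with respect to $\lambda^{\otimes N}$.

**Lemma 2.** *The density of $Q^N$ with respect to $\lambda^{\otimes N}$ is $u\mapsto g_N^{L_N(u)}(u)$. There are numbers $\varepsilon_N\to0$ such that, for all $\nu\in\mathcal M$ and $u\in\mathcal T^N$,*

$$\Big|\tfrac1N\log g_N^\nu(u)+W(\nu,L_N(u))\Big|\le\varepsilon_N\big(1+m(L_N(u))\big).\tag{5}$$

*Proof.* Put $\xi^j(u)=\sum_{j'}J_{jj'}y^{j'}+(\theta_j-\bar\theta)\mathbf 1$. Given the weights, the thresholds and the past up to time $t-1$, the variables $v^j_t$ are independent with laws $\mathcal N(\xi^j_t,\sigma^2)$. Multiplying these transition densities shows that, given the weights and thresholds, $U$ has density $\varphi(v-\xi(u))$, where $\varphi$ is the density of $\mathcal N(0,\sigma^2\mathrm{Id}_{NT})$.

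Now fix $u$ and average over the weights and thresholds. The vector $\xi(u)$ is Gaussian, with $\mathbb E\xi^j=c_{L_N(u)}$ and

$$\operatorname{Cov}(\xi^j,\xi^{j+k})=\theta^2\delta_{k0}\mathbf 1\mathbf 1^\top+\sum_{|l|\le n}\Lambda(k,l)M^l_{L_N(u)}\qquad(|k|\le n).$$

So $\mathbb E\varphi(v-\xi(u))$ is a convolution of two Gaussians evaluated at $v$, and it equals $g_N^{L_N(u)}(u)$.

For (5), write $\mu=L_N(u)$ and $\hat v(\omega)=N^{-1}\sum_je^{ij\omega}v^j$. Then $\bar v_\mu=\hat v(0)$ and $S_\mu=\sum_{\omega\in\Omega_N}\hat v(\omega)\hat v(\omega)^*\delta_\omega$. By (4) and Parseval's identity,

$$-\tfrac1N\log g^\nu_N(u)=\tfrac12q(\mu,C_{\nu,N}^{-1})-\big\langle\bar v_\mu-\tfrac12c_\nu,\,C_{\nu,N}(0)^{-1}c_\nu\big\rangle+\frac1{2N}\sum_{\omega\in\Omega_N}\log\det\big(2\pi C_{\nu,N}(\omega)\big).$$

Inversion and $\log\det$ are uniformly continuous on the Hermitian matrices with spectrum in $[\sigma^2/2,\beta]$. By Lemma 1, (1) and $|\bar v_\mu|\le\sqrt{m(\mu)}$, replacing $C_{\nu,N}$ by $C_\nu$ therefore costs $o(1)(1+m(\mu))$, uniformly in $\nu$ and $u$. By equicontinuity, the resulting Riemann sum converges to the integral in (3), uniformly in $\nu$. ∎

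## 3. Changing the reference variance

**Lemma 3.** *For every $s>0$, we have $I_s=\infty$ off $\mathcal M_2$ and $H=I_s-\Gamma_s$ on $\mathcal M_2$.*

*Proof.* Apply the inequality in (B) to $\min(|v^0|^2,K)/(4s)$ and let $K\to\infty$. Together with (A), this gives

$$\frac{m(\mu)}{4s}\le D(\mu^1|P_s)+\frac T2\log2\le I_s(\mu)+\frac T2\log 2,$$

which proves the first claim. Next,

$$dP_s^{\otimes N}/d\lambda^{\otimes N}=e^{-NW_s(L_N)}.\tag{6}$$

For $\mu\in\mathcal M_2$, the identity in (B) therefore gives

$$D(\mu^N|P_s^{\otimes N})=D(\mu^N|P_{\sigma^2}^{\otimes N})+N\big(W_s(\mu)-W_{\sigma^2}(\mu)\big).$$

So $I_s-W_s$ does not depend on $s$, and hence neither does $I_s-\Gamma_s$. ∎

Now fix

$$a=\sigma^2/2,\qquad b=2\beta,\qquad\delta=1/(12\beta).$$

For $0\le\varepsilon\le\delta$ define

$$\phi_\varepsilon=\Gamma_a-\varepsilon m,\qquad\psi_\varepsilon=-\Gamma_b-\varepsilon m\qquad\text{on }\mathcal M_2,$$

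and set both equal to $+\infty$ off $\mathcal M_2$.

**Lemma 4.** *There is $\kappa<\infty$ such that, for $0\le\varepsilon\le\delta$, both $\phi_\varepsilon$ and $\psi_\varepsilon$ are lower semicontinuous on $\mathcal M$ and are at least $\delta m-\kappa$.*

*Proof.* Let $\chi$ be either function. On $\mathcal M_2$ it has the form $\chi(\mu)=q(\mu,B_\mu)+r(\mu)$, where

$$B_\mu=\tfrac12(a^{-1}\mathrm{Id}-C_\mu^{-1})-\varepsilon\,\mathrm{Id}\qquad\text{or}\qquad B_\mu=\tfrac12(C_\mu^{-1}-b^{-1}\mathrm{Id})-\varepsilon\,\mathrm{Id},$$

and $r$ collects the inner product and the logarithmic terms. By Lemma 1, in both cases $\mu\mapsto B_\mu$ is continuous and

$$B_\mu\ge\Big(\frac1{4\beta}-\varepsilon\Big)\mathrm{Id}\ge2\delta\,\mathrm{Id}.$$

Also $|r|\le\mathrm{const}\cdot(1+\sqrt m)$. Hence $\chi\ge\delta m-\kappa$ for some $\kappa$ independent of $\varepsilon$.

Suppose that $\mu_p\to\mu$ and $\chi(\mu_p)\le\alpha<\infty$. We must show that $\chi(\mu)\le\alpha$. The bound just proved gives $m(\mu_p)\le\rho:=(\alpha+\kappa)/\delta$. The integral of a nonnegative continuous function is lower semicontinuous in the measure, so $m(\mu)\le\rho$. Bounded second moments give uniform integrability, so $\bar v_{\mu_p}\to\bar v_\mu$. With Lemma 1 this yields $r(\mu_p)\to r(\mu)$.

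Let $\eta>0$. Apply Weierstrass' theorem to the entries of $B_\mu^{1/2}$ to find a matrix trigonometric polynomial $R(\omega)=\sum_kR_ke^{-ik\omega}$ with $\|R^*R-B_\mu\|<\eta$. Then also $\|R^*R-B_{\mu_p}\|<\eta$ for large $p$. For $\nu\in\mathcal M_2$, the definition of $S_\nu$ gives

$$q(\nu,R^*R)=\mathbb E_\nu\Big|\sum_kR_kv^k\Big|^2,$$

which is again the integral of a nonnegative continuous function. Using (1) twice,

$$q(\mu,B_\mu)\le q(\mu,R^*R)+\eta\rho\le\liminf_pq(\mu_p,R^*R)+\eta\rho\le\liminf_pq(\mu_p,B_{\mu_p})+2\eta\rho .$$

Letting $\eta\to0$ gives $\chi(\mu)\le\alpha$. ∎

## 4. Proof of the LDP

Fix $0<\varepsilon<\delta$. By Lemma 2 and (6), for all large $N$ we have the inequalities between measures

$$e^{N(\phi_\varepsilon(L_N)-\varepsilon)}\,P_a^{\otimes N}\ \le\ Q^N\ \le\ e^{-N(\psi_\varepsilon(L_N)-\varepsilon)}\,P_b^{\otimes N}.\tag{7}$$

**Level sets.** By Lemma 3, $H=I_b+\psi_0$ on all of $\mathcal M$. By (A) and Lemma 4, $H$ is lower semicontinuous and

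$$H\ge I_b+\delta m-\kappa.\tag{8}$$

Each level set of $H$ is thus a closed subset of a level set of $I_b$, and so is compact.

**Lower bound.** Let $\mu\in O$ with $H(\mu)<\infty$. By Lemma 4, the set $O\cap\{\phi_\varepsilon>\phi_\varepsilon(\mu)-\varepsilon\}$ is an open neighbourhood of $\mu$. Apply to it the left side of (7), then (A) for $P_a$, then Lemma 3:

$$\liminf_N\tfrac1N\log\Pi^N(O)\ge\phi_\varepsilon(\mu)-2\varepsilon-I_a(\mu)=-H(\mu)-\varepsilon\,(m(\mu)+2).$$

Let $\varepsilon\to0$ and optimise over $\mu$.

**Upper bound.** Put $t_k=-\kappa+k\varepsilon$ and $F_k=F\cap\{\psi_\varepsilon\le t_k\}$. By Lemma 4, these sets are closed and $\psi_\varepsilon\ge t_0$. For any $K\ge1$, the right side of (7) gives

$$\Pi^N(F)\le e^{2N\varepsilon}\Big(e^{-Nt_K}+\sum_{k=1}^Ke^{-Nt_k}\,P_b^{\otimes N}(L_N\in F_k)\Big).$$

We have $t_k+\inf_{F_k}I_b\ge\inf_F(I_b+\psi_\varepsilon)$. Applying (A) for $P_b$ and then letting $K\to\infty$, we get

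$$\limsup_N\tfrac1N\log\Pi^N(F)\le2\varepsilon-\inf_F(I_b+\psi_\varepsilon).$$

On $\mathcal M_2$ we have $I_b+\psi_\varepsilon=H-\varepsilon m$, and $m\le(H+\kappa)/\delta$ by (8). Off $\mathcal M_2$ both $\psi_\varepsilon$ and $H$ are infinite. Therefore

$$\inf_F(I_b+\psi_\varepsilon)\ge(1-\varepsilon/\delta)\inf_FH-\varepsilon\kappa/\delta .$$

Letting $\varepsilon\to0$ proves the upper bound.

Taking $O=F=\mathcal M$ shows that $\inf H=0$. This completes the proof of (i). ∎

## 5. The unique minimiser

Since $\inf H=0$ and the level sets are compact, $H$ has a zero. We show that every zero is a fixed point of $\nu\mapsto G^\nu$, and that this map has at most one fixed point.

**Step 1: $H$ as a relative entropy.** Let $\mu\in\mathcal M_2$, and let $u\in\mathcal T^N$ have law $\mu^N$. Then $\mathbb E\,m(L_N)=m(\mu)$ and $\mathbb E\,\bar v_{L_N}=\bar v_\mu$. Moreover,

$$\int e^{ik\omega}S_{L_N}(d\omega)=\frac1N\sum_{|j|\le n}v^j(v^{j+k\bmod N})^\top .$$

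At most $|k|$ terms wrap around, and each has expected norm at most $m(\mu)$. So the expectation tends to $\mathbb E_\mu[v^0(v^k)^\top]$. It follows that $\mathbb E\,q(L_N,B)\to q(\mu,B)$ when the symbol $B$ is a trigonometric polynomial, and then, by (1), for every symbol.

Taking expectations in (5) with $\nu=\mu$ gives

$$\tfrac1N\mathbb E_\mu\log g_N^\mu\to-W(\mu,\mu).\tag{9}$$

By (6) and (B),

$$\frac1N\mathbb E_\mu\log\frac{dG_N^\mu}{dP_{\sigma^2}^{\otimes N}}\to\Gamma_{\sigma^2}(\mu),\qquad\frac1ND(\mu^N|G_N^\mu)\to H(\mu).\tag{10}$$

The first sequence in (10) is the quantity denoted $\Gamma(\mu^N)$ in [1].

**Step 2: if $H(\mu)=0$, then $\mu=G^\mu$.** By (10), $D_N:=D(\mu^N|G^\mu_N)=o(N)$. Relative entropy decreases under marginalisation, so the law of $(u^j_0)_j$ under $\mu$ has zero specific entropy relative to $\mu_I^{\otimes\mathbb Z}$. By the supremum formula in (A), this law is $\mu_I^{\otimes\mathbb Z}$.

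Let $h$ be a bounded function of $(u_0^j,v^j)_{0\le j<k}$ that is 1-Lipschitz for the Euclidean norm. For $n\ge k$ put

$$X(u)=\sum_{|j|\le n}h(\tau^ju),\qquad\bar X(u_0)=\mathbb E_{G_N^\mu}[X\mid u_0],$$

with $u$ extended periodically. Each site occurs in $k$ terms, so $X$ is $\sqrt{kN}$-Lipschitz in $v$ by Cauchy–Schwarz. Since $\|\mathbf C_{\mu,N}\|\le\beta$, applying (C) conditionally on $u_0$ gives

$$\mathbb E_{G^\mu_N}e^{t(X-\bar X)}\le e^{t^2\beta kN/2}.$$

By (B),

$$t\,\mathbb E_{\mu^N}(X-\bar X)\le D_N+t^2\beta kN/2\qquad(t\in\mathbb R).\tag{11}$$

Fewer than $k$ terms of $X$ wrap around, so $N^{-1}\mathbb E_{\mu^N}X\to\mathbb E_\mu h$. The vector $u_0$ has the same law under $\mu^N$ and $G_N^\mu$, and $G^\mu_N$ is invariant under cyclic shifts. Hence $N^{-1}\mathbb E_{\mu^N}\bar X=\mathbb E_{G^\mu_N}h$. This tends to $\mathbb E_{G^\mu}h$, because the Gaussian means agree and the covariances converge on any fixed set of sites.

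Dividing (11) by $N$ and passing to the limit gives

$$t\,(\mathbb E_\mu h-\mathbb E_{G^\mu}h)\le t^2\beta k/2\qquad\text{for all }t\in\mathbb R .$$

Thus $\mathbb E_\mu h=\mathbb E_{G^\mu}h$. These test functions determine a stationary measure, so $\mu=G^\mu$.

**Step 3: causality** (as in [1, §5]). Write $\mu\sim_t\nu$ if $(u^j_r)_{j\in\mathbb Z,\,r\le t}$ has the same law under $\mu$ and $\nu$. We always have $G^\mu\sim_0G^\nu$.

Suppose that $\mu\sim_{t-1}\nu$. Then $c_\mu$ and $c_\nu$ have the same first $t$ entries, and $C_\mu$ and $C_\nu$ have the same upper-left $t\times t$ block. Since $u^j_0,\dots,u^j_t$ are determined by $u^j_0,v^j_1,\dots,v^j_t$, we get $G^\mu\sim_tG^\nu$.

By induction, the $(T+1)$-fold iterate of $\nu\mapsto G^\nu$ is constant, and every fixed point equals its value. Together with Step 2 and the existence of a zero, this proves (ii). ∎
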